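\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\title[A short proof of the magnetic Fokker-Planck maximal estimate]
{A short proof of the maximal estimate for the Fokker-Planck operator with magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Karaki's maximal estimate for the Fokker-Planck operator with an external magnetic field on the torus. It uses only integration by parts, the Cauchy-Schwarz inequality and Plancherel's theorem. The field need only be bounded and measurable, rather than Lipschitz, and the constant grows at most linearly with its supremum.
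\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The kinetic Fokker-Planck operator is the sum of a transport field and a harmonic oscillator in the velocity. A maximal estimate says that the sum controls each of the two parts in $L^2$, and it determines the domain of the operator. Following the work of F.~H\'erau and F.~Nier \cite{HerN}, such estimates were proved without a magnetic field by B.~Helffer and F.~Nier \cite[Chapter 9]{HelN}.

Z.~Karaki \cite[Theorem 1.3]{Ka} obtained the maximal estimate on the torus for a Lipschitz magnetic field. That proof freezes the field at a point, applies the Helffer-Nourrigat theory of hypoelliptic operators on nilpotent groups \cite{HNo}, and patches the local estimates with a partition of unity. B.~Helffer and Z.~Karaki \cite{HK} extended the method to $\R^d$ with an electric potential. W.-X.~Li and J.~Zeng \cite[Corollary 1.2]{LZ} then proved this extension under weaker hypotheses and without nilpotent groups. They also localize and freeze a $C^1$ field. They quote an estimate with a gain of $2/3$ of a derivative in $x$ for the frozen operator, and conclude by a commutator argument.

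We show that, in the setting of \cite{Ka}, no localization or freezing is needed. A magnetic force conserves the kinetic energy, so the field disappears when the equation is tested against $|v|^2u$. The resulting identity bounds $|v|\nabla_v u$, and hence the \emph{whole} magnetic term, however large or rough the field is. This term can then be moved to the right-hand side. What is left is the Kolmogorov operator $v\cdot\nabla_x-\Delta_v$, which we treat in a few lines with Heisenberg's inequality.

Both ingredients have antecedents. A weighted bound of the same kind appears in \cite[Lemma 2.1]{LZ}, and is used there to control, among other things, the error made in freezing the field. The maximal estimate for the Kolmogorov operator is classical: see L.~P.~Rothschild and E.~M.~Stein \cite{RS} for the local version and F.~Bouchut \cite{Bo} for the global one. Our contribution is the direct reduction to this estimate, together with a proof of it that needs no fractional derivatives. None of the results just cited is used below.

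\subsection{Statement of the result}
Let $d=2$ or $3$, let $\T^d=\R^d/\mathbb Z^d$, and let $B_e:\T^d\to\R^{d(d-1)/2}$ be bounded and measurable. With the convention of \cite{Ka}, the magnetic term is
\[
M=(v\wedge B_e)\cdot\nabla_v:=B_e(x)\cdot(v\wedge\nabla_v),
\]
where $v\wedge\nabla_v$ is $v_1\partial_{v_2}-v_2\partial_{v_1}$ if $d=2$ and the cross product if $d=3$. On the Schwartz space $\mathcal S(\T^d\times\R^d)$ we set
\begin{equation}\label{defK}
X=v\cdot\nabla_x-M,\qquad K=X-\Delta_v+\frac{|v|^2}{4}-\frac d2 .
\end{equation}

\begin{notation}\leavevmode
\begin{itemize}
\item Functions are complex valued. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar product, taken in all the variables of the functions concerned.
\item $B^2(\R^d)$ is the space of functions $w$ such that $v^\alpha\partial_v^\beta w\in L^2(\R^d)$ whenever $|\alpha|+|\beta|\le2$. The space $\tilde B^2=L^2(\T^d;B^2(\R^d))$ carries the norm
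\[
\|u\|_{\tilde B^2}^2=\sum_{|\alpha|+|\beta|\le 2}\|v^\alpha\partial_v^\beta u\|^2 .
\]
\item $C_d$ is a constant that depends only on $d$ and may change from line to line.
\end{itemize}
\end{notation}

\begin{thm}\label{main}
For all $B_e\in L^\infty(\T^d,\R^{d(d-1)/2})$ and all $u\in\mathcal S(\T^d\times\R^d)$,
\begin{equation}\label{max}
\big\|\big(v\cdot\nabla_x-(v\wedge B_e)\cdot\nabla_v\big)u\big\|+\|u\|_{\tilde B^2}
\le C_d\big(1+\|B_e\|_{L^\infty}\big)\big(\|Ku\|+\|u\|\big).
\end{equation}
\end{thm}

Theorem 1.3 of \cite{Ka} is this estimate, with a constant depending only on $C_1$, for fields satisfying $\|B_e\|_{L^\infty}+\operatorname{Lip}(B_e)\le C_1$. It follows from Theorem \ref{main} with the constant $C_d(1+C_1)$.

We also recover the maximal accretivity proved in \cite[Theorem 1.1]{Ka}, and we extend the description of the domain in \cite[Corollary 1.4]{Ka} to bounded fields.

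\begin{cor}\label{cor}
If $B_e\in L^\infty(\T^d,\R^{d(d-1)/2})$, the closure $\mathbf K$ of $K$ in $L^2(\T^d\times\R^d)$ is maximally accretive, and
\[
D(\mathbf K)=\{u\in\tilde B^2: Xu\in L^2\}=\{u\in\tilde B^2: v\cdot\nabla_xu\in L^2\}.
\]
\end{cor}

\noindent\textbf{Organization of the article:}
Section 2 deals with the Kolmogorov operator, and Section 3 deduces Theorem \ref{main}. Corollary \ref{cor} is proved in the appendix, on which the theorem does not depend.

\section{Maximal estimate for the Kolmogorov operator}

On each Fourier mode in $x$, the Kolmogorov operator is a complex Airy operator. We expand a square and estimate the cross term, as in the separation inequalities of W.~N.~Everitt and M.~Giertz \cite{EG}. Integrations by parts like the ones below are also familiar from resolvent estimates for the Couette flow; see for instance \cite{CLWZ} and \cite[Appendix B]{LZZ}.

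\begin{prop}\label{kolm}
For all $u\in\mathcal S(\T^d\times\R^d)$,
\[
\|\Delta_vu\|\le\sqrt5\,\|(v\cdot\nabla_x-\Delta_v)u\| .
\]
\end{prop}

\begin{proof}
By Parseval's identity in $x$, it suffices to treat one mode $e^{i\xi\cdot x}w(v)$, where $\xi\in2\pi\mathbb Z^d$ and $0\ne w\in\mathcal S(\R^d)$. Put
\[
g=i(\xi\cdot v)w,\qquad f=-\Delta w+g .
\]
We must show that $\|\Delta w\|^2\le5\|f\|^2$.

Since $\re\langle g,w\rangle=0$, we have
\begin{equation}\label{energy}
\|\nabla w\|^2=\re\langle f,w\rangle\le\|f\|\,\|w\| .
\end{equation}
The identity $\xi\,\|w\|^2=-\int(\xi\cdot v)\,\nabla(|w|^2)\,dv$ gives Heisenberg's inequality
\begin{equation}\label{heis}
|\xi|\,\|w\|^2\le2\,\|g\|\,\|\nabla w\| .
\end{equation}
Multiplying \eqref{energy} by \eqref{heis} and dividing by $\|w\|\,\|\nabla w\|>0$, we get
\[
|\xi|\,\|w\|\,\|\nabla w\|\le2\,\|f\|\,\|g\| .
\]
As $\nabla g=i\xi w+i(\xi\cdot v)\nabla w$, it follows that
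\[
\re\langle g,-\Delta w\rangle=\re\langle\nabla g,\nabla w\rangle
=\re\langle i\xi w,\nabla w\rangle\ge-2\,\|f\|\,\|g\| .
\]
Expanding $\|f\|^2=\|-\Delta w+g\|^2$, we conclude that
\[
\|\Delta w\|^2\le\|f\|^2+4\,\|f\|\,\|g\|-\|g\|^2
=5\|f\|^2-\big(\|g\|-2\|f\|\big)^2\le5\|f\|^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $u\in\mathcal S(\T^d\times\R^d)$ and put
\begin{equation}\label{defF}
F=Ku+\frac d2\,u=Xu-\Delta_vu+\frac{|v|^2}{4}\,u,\qquad E=\|Ku\|+\|u\| .
\end{equation}
Then $\|F\|\le C_dE$.

\subsection{First step: the weighted terms}
Each rotation field $v_j\partial_{v_k}-v_k\partial_{v_j}$ annihilates $|v|^2$ and is divergence free in $v$. Hence
\[
2\re\langle Xu,|v|^2u\rangle=\iint X\big(|v|^2|u|^2\big)\,dx\,dv=0 .
\]
Here the part $v\cdot\nabla_x$ of $X$ is integrated in $x$ at fixed $v$, and the part $M$ is integrated in $v$ at fixed $x$, so no regularity of $B_e$ is used. Moreover,
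\[
\re\langle-\Delta_vu,|v|^2u\rangle
=\big\||v|\nabla_vu\big\|^2+\iint v\cdot\nabla_v(|u|^2)\,dx\,dv
=\big\||v|\nabla_vu\big\|^2-d\,\|u\|^2 .
\]
Taking the scalar product of $F$ with $|v|^2u$ therefore gives
\begin{align*}
\big\||v|\nabla_vu\big\|^2+\frac14\big\||v|^2u\big\|^2
&=\re\langle F,|v|^2u\rangle+d\,\|u\|^2\\
&\le2\|F\|^2+\frac18\big\||v|^2u\big\|^2+d\,\|u\|^2 ,
\end{align*}
and so
\begin{equation}\label{weight}
\big\||v|\nabla_vu\big\|+\big\||v|^2u\big\|\le C_dE .
\end{equation}

\subsection{Second step: the velocity Laplacian}
We rewrite \eqref{defF} as
\[
(v\cdot\nabla_x-\Delta_v)u=F+Mu-\frac{|v|^2}{4}\,u .
\]
Since $|Mu|\le|B_e|\,|v|\,|\nabla_vu|$ pointwise, \eqref{weight} bounds the right-hand side in $L^2$, and Proposition \ref{kolm} yields
\begin{equation}\label{lap}
\|\Delta_vu\|\le C_d\big(1+\|B_e\|_{L^\infty}\big)E .
\end{equation}

\subsection{End of the proof}
For $|\alpha|\le2$ we have $|v^\alpha|\le1+|v|^2$, so $\|v^\alpha u\|\le\|u\|+\||v|^2u\|$. The same inequality on the Fourier side in $v$ gives $\|\partial_v^\alpha u\|\le\|u\|+\|\Delta_vu\|$. The remaining terms of the $\tilde B^2$ norm satisfy $\|v_j\partial_{v_k}u\|\le\||v|\nabla_vu\|$. Finally, $Xu=F+\Delta_vu-\frac14|v|^2u$. Altogether,
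\[
\|Xu\|+\|u\|_{\tilde B^2}\le C_d\Big(E+\big\||v|\nabla_vu\big\|+\big\||v|^2u\big\|+\|\Delta_vu\|\Big),
\]
and \eqref{max} follows from \eqref{weight} and \eqref{lap}. \qed

\begin{remark}
The same proof works in every dimension for $M=\sum_{j,k}b_{jk}(x)\,v_j\partial_{v_k}$, where $(b_{jk})$ is a bounded measurable real antisymmetric matrix. It also works for $x\in\R^d$, with the Fourier transform in place of Fourier series.
\end{remark}

\appendix
\section{Domain and maximal accretivity for a bounded magnetic field}

We prove Corollary \ref{cor}. Constants may now depend on $\|B_e\|_{L^\infty}$.

\subsection{The domain}
The operator $M$ is bounded from $\tilde B^2$ to $L^2$, so the two sets in the corollary coincide. Call this set $\mathcal D$. It is a Hilbert space for the norm
\[
\|u\|_{\mathcal D}^2=\|u\|_{\tilde B^2}^2+\|v\cdot\nabla_xu\|^2
=\sum_{\xi\in2\pi\mathbb Z^d}\Big(\|u_\xi\|_{B^2}^2+\|(\xi\cdot v)u_\xi\|^2\Big),
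\]
where the $u_\xi$ are the Fourier coefficients of $u$ in $x$. Truncating the Fourier series and using the density of $\mathcal S(\R^d)$ in $B^2(\R^d)$, we see that $\mathcal S(\T^d\times\R^d)$ is dense in $\mathcal D$.

Formula \eqref{defK} defines a bounded operator from $\mathcal D$ to $L^2$. By Theorem \ref{main} and density, its graph norm is equivalent to $\|\cdot\|_{\mathcal D}$. This operator is therefore closed in $L^2$ and has the Schwartz space as a core. Thus $D(\mathbf K)=\mathcal D$.

\subsection{Maximal accretivity}
For $t\in[0,1]$, let $\mathbf K_t$ be the operator with field $tB_e$. Its domain is $\mathcal D$, and integration by parts and density give
\begin{equation}\label{accr}
\re\langle\mathbf K_tu,u\rangle=\|(\nabla_v+v/2)u\|^2\ge0,\qquad u\in\mathcal D.
\end{equation}
It remains to show that $\mathbf K_1+1$ is onto. By \eqref{accr} we have $\|u\|\le\|(\mathbf K_t+1)u\|$, so Theorem \ref{main} gives
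\begin{equation}\label{unif}
\|u\|_{\mathcal D}\le C\,\|(\mathbf K_t+1)u\|,\qquad u\in\mathcal D,\quad t\in[0,1].
\end{equation}
We use the method of continuity \cite[Theorem 5.2]{GT}: if the operators on a segment of bounded operators between Banach spaces are uniformly bounded below and one endpoint is onto, then so is the other. It therefore suffices to treat $t=0$.

On the Fourier mode $\xi$, the operator $\mathbf K_0+1$ acts as
\[
\Big(-\Delta_v+\frac{|v|^2}4-\frac d2+1\Big)+i\,\xi\cdot v\ :\ B^2(\R^d)\longrightarrow L^2(\R^d).
\]
The harmonic oscillator in parentheses is an isomorphism, and multiplication by $\xi\cdot v$ is compact between these spaces. The sum is injective by \eqref{unif}, hence onto by the Fredholm alternative. So the range of $\mathbf K_0+1$ contains every function $e^{i\xi\cdot x}h(v)$ with $h\in L^2(\R^d)$, and it is dense. It is also closed by \eqref{unif}, so $\mathbf K_0+1$ is onto. \qed

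\end{document}
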